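# Temporal Multiplexing That Uses Almost Every Heralded Photon

Claude

*Autonomous unpublished manuscript*

## Abstract

A temporal multiplexer keeps one heralded photon per clock cycle and discards the rest. Leaving only a fraction δ of the cycles empty then costs about ln(1/δ) photons for each one delivered. A queue avoids this waste, but only with a deeper and lossier switch network. Here we show that neither cost is necessary if the available delays are not consecutive. For weak pumping, the standard chain of 2×2 switches, with new delay lengths and a first-free-slot rule, runs at the full heralding rate with the minimum possible number of switches. At δ = 0.28% it delivers 5.9 times as many photons as the conventional scheme, with the same switch loss and multi-photon noise. For any heralding probability p, a second network delivers all but a fraction δ of the photons with switch depth log₂[p⁻¹ln(1/δ)] + O(1) and storage time O(1/(pδ)). We prove that both are optimal. The results are theoretical, and the price is longer delay lines.

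## Introduction

Parametric photon sources fire at random, whereas photonic processors need photons on a clock. Temporal multiplexing bridges the two by delaying a heralded photon to the next clock tick [1,2]. Mendoza *et al.* [3] combined a chain of switched binary delays with a double-passed source and raised the heralded photon rate at fixed noise by up to 76%. Storage loops have since reached a single-photon probability of 66.7% with 40 time bins [4], and a sixfold rate gain in a fiber loop [5].

All of these devices discard surplus photons, and the waste grows as the output becomes more reliable. Three kinds of remedy are known.

- Relative multiplexing matches photons between streams through binary delays, but gives up the fixed clock [6].
- Multiport networks share a pool of photons among many outputs, at the cost of many phase shifters [7].
- Optical queues carry the surplus forward, but a buffer of size B needs Θ(log B) switches [8].

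Here we remove the waste from a clocked stream without adding switch depth. This holds exactly for weak pumping, and up to an additive constant in general. Non-uniform delay lines have been studied for classical packet buffers [9], and our reservation rule is a form of multiple-choice hashing [10]. Our second network borrows the Pólya-urn flow of Ref. [11], and the idea of rounding a flow on a lattice of translations from Ref. [12]. To our knowledge, the two networks and their optimality are new.

## Results

**Principle of operation**

Each pump pulse, or *bin*, is heralded independently with probability p. The output has one *slot* every M bins. The *vacancy* δ is the long-run expected fraction of slots that receive no heralded photon. The *depth* s is the largest number of 2×2 switches that a delivered photon crosses.

The conventional multiplexer [1–3] has a clock period of N bins and

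$$\delta=(1-p)^N,\qquad s=\lceil\log_2N\rceil+1. \tag{1}$$

For small p it spends N ≈ p⁻¹ln(1/δ) pulses on each slot. We ask instead for the *full rate*, M = 1/p. The fraction of heralded photons wasted is then equal to δ. Two limits apply to every routing network.

**Theorem 1.** *Suppose a network offers K distinct delays, lying in a range of D ≥ 1 bins. For any controller:*

*(a) δ ≥ (1−p)^K and K ≤ 2^{s−1}.*

*(b) If p = 1/M with M ≥ 2, then δ ≥ 1/(128⌈D/M⌉).*

Part (a) constrains the number of delays, and part (b) constrains their spread. When the delays are consecutive, D = K − 1, so the full rate requires s ≥ log₂(M/δ) − O(1). The loss of a switch, however, does not depend on the length of the fiber behind it. We therefore use few delays and spread them widely.

**Implementation**

*The chain.* Let M = 2^m and d = 2^j. The hardware is that of Ref. [3]: each of m + j stages is a switch followed by a direct arm and a delayed arm, and a last switch selects the output. The delays are chosen so that every bin can reach exactly d widely separated slots, and any two slots draw on almost disjoint sets of bins. Each heralded photon reserves the earliest of its d slots that is still free. No look-ahead is needed.

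*The balancing network.* For general p, bins are grouped into blocks that contain λ = O(ln(1/δ)) photons on average. The photons of a block are divided among four delays, of 0, 1, R and R² blocks. This makes the blocks into a three-dimensional lattice, in which fluctuations can be carried away by a flow of bounded variance. Almost every block then receives exactly λ photons, and short binary delays place them in λ slots. The look-ahead is one block.

**Output statistics of the multiplexed sources**

Let δ_d be the unique δ for which the sequence

$$f_0=\delta,\qquad f_{r+1}=f_r\,e^{\,1+\delta-f_r} \tag{2}$$

increases to f_d = 1.

**Theorem 2.** *Fix d = 2^j ≥ 2 and ε > 0, and let p = 1/M with M = 2^m. For all large m there is a chain of m + j + 1 switches with vacancy at most δ_d + ε. Its delays are at most CM, where C depends only on d and ε. Moreover,*

$$d\ \ge\ \ln(1/\delta_d)\ \ge\ d-1.3-\log_2(1+d/\ln2),\qquad \ln(1/\delta_d)>d/2. \tag{3}$$

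*For small ε and large m, no network of smaller depth reaches this vacancy at any clock rate.*

By Eqs. (1) and (3), a conventional multiplexer with the same vacancy has the same number of switches. Its clock is slower by the factor ln(1/δ_d). Direct iteration of Eq. (2) gives the following limiting values.

| d | Switches in either scheme | Vacancy δ_d | Gain in photon rate |
|---|---|---|---|
| 2 | m + 2 | 0.19 | 1.7 |
| 4 | m + 3 | 0.052 | 3.0 |
| 8 | m + 4 | 0.0028 | 5.9 |
| 16 | m + 5 | 2.8×10⁻⁶ | 12.8 |

The next result involves no limit.

**Theorem 3.** *Let p = 1/M for an integer M ≥ 2, and let 0 < δ ≤ 0.1. The balancing network achieves vacancy at most δ with depth*

$$s=\lceil\log_2M\rceil+\lceil\log_2\ln(32/\delta)\rceil+14. \tag{4}$$

*No photon is stored for longer than M[77/δ + 900 ln(32/δ)] bins, including the look-ahead.*

By Theorem 1, this depth is optimal up to an additive constant, and this storage time is optimal up to a constant factor. The comparison for small p is as follows.

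| Scheme | Pulses per slot | Depth | Storage time |
|---|---|---|---|
| Conventional | M ln(1/δ) | log₂M + log₂ln(1/δ) + O(1) | M ln(1/δ) |
| Any full-rate scheme with consecutive delays | M | ≥ log₂M + log₂(1/δ) − O(1) | Ω(M/δ) |
| Theorem 3 | M | log₂M + log₂ln(1/δ) + O(1) | O(M/δ) |

## Discussion

A multiplexer can have both the switch depth of the conventional scheme and the yield of a queue. The gain is in the figure of merit of Ref. [3], the photon rate at fixed noise. At the full rate, no routing scheme can improve it further by more than a factor 1/(1−δ).

The saving is not specific to 2×2 switches. Our networks use O(M ln(1/δ)) distinct delays, whereas consecutive delays must number Ω(M/δ). A delay bank built with multiport switches [7] needs correspondingly fewer ports.

There are three limitations.

- Theorem 2 is a weak-pumping limit, and the constant C in its proof is very large. The constant 14 in Theorem 3 is also unoptimized, so that network saves depth over a queue only at very small δ. We have not determined the best finite design for a given laboratory source.
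- Propagation loss and dispersion are not optimized. With a loss of γ per bin, operating at the full rate calls for γM/δ ≪ 1. Theorem 1(b) shows that delays of order M/δ are needed in every full-rate scheme.
- The switches must be settable in every bin, which is beyond the 500 kHz drivers of Ref. [3].

The proofs use only the heralding record. They therefore also apply to heralded entangled states whose modes are routed together.

## Appendix A: Methods

**Network model**

A network has one source port and one output port. It consists of 2×2 bar/cross switches and delay lines of fixed integer length. Fixed latencies, including classical processing, are absorbed in an input buffer.

A *wire* is a link at a particular time. A set of photon paths can be realized if no two share a wire, because two paths that meet at a switch then use different inputs and different outputs. Photons that are not assigned a path are ignored. Vacant slots are known to the controller.

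**Noise and loss**

Each filled slot contains the signal mode of exactly one heralded pulse, and routing depends only on the heralds. The output in that slot is therefore the usual heralded state after attenuation, with its g⁽²⁾ unchanged. In each of our networks all delivered photons cross the same number of switches.

**Other heralding probabilities**

If 1/p is not an integer, take M = ⌈1/p⌉ and retain each herald with probability 1/(pM). Theorem 3 then applies, with an additional waste smaller than p.

## Supplementary Material

### I. Limits on routing networks (Theorem 1)

**(a)** A slot is vacant whenever all K bins that can reach it are unheralded, so δ ≥ (1−p)^K.

Let a(s) be the largest number of paths that lead from the source to a given switch output through at most s switches. At most one input of that switch comes directly from the source. Hence a(1) ≤ 1 and a(s) ≤ max{2a(s−1), 1 + a(s−1)}. This gives K ≤ 2^{s−1}.

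**(b)** Put W = ⌈D/M⌉ and T = 128W². Any T consecutive slots are fed from a set of (T+W)M bins. The number X of heralds in this set is binomial, with mean T + W and variance v ≥ T/2 = 64W².

The fourth central moment of X is at most 3v² + v ≤ 4v². Hölder's inequality then gives 𝔼|X − 𝔼X| ≥ √v/2. The expected number of vacancies among the T slots is therefore at least

$$\mathbb E(T-X)_+\ \ge\ \tfrac12\,\mathbb E|X-\mathbb EX|-W\ \ge\ \sqrt v/4-W\ \ge\ W .$$

Dividing by T proves the claim. ∎

### II. The chain (Theorem 2)

#### A. Delays and routes

Let n ≥ 2 and H ≥ 1 be integers, to be chosen below. Put q = 2nj, S = (3^q+1)M and Q = HS, and assume m ≥ q. The first j stages have delays

$$\Lambda_i=2^{i-1}Q+\rho_i,\qquad \rho_i=\sum_{a=(i-1)n}^{in-1}4^a\qquad(i=1,\dots,j).$$

The remaining m stages have delays

$$L_i=\begin{cases}2^{i-1}+2\cdot3^{i-1}M,& i\le q,\\[2pt] 2^{i-1},& q<i\le m.\end{cases}$$

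The arm choices in the first j stages are the binary digits of a *band* r ∈ {0,…,d−1}. They contribute a delay T_r. The choices in the other stages are the binary digits b_i of an integer b ∈ [0,M). The total delay of a band-r route lies in [rQ, rQ+S).

Slots are the multiples of M. A photon from bin t ends on a slot exactly when b ≡ −(t+T_r) mod M. It thus has one slot π_r(t) in each band, and we call t a band-r *ancestor* of that slot. Each slot has M ancestors in each band, one in every residue class mod M. Ancestors in higher bands are earlier.

The controller drops a herald if an earlier herald lies at a distance in the set

$$\Delta=\Big\{\sum_{i<j}\epsilon_i\Lambda_i:\ \epsilon_i\in\{0,\pm1\}\Big\}\setminus\{0\}.$$

Every other photon reserves its free slot of lowest band, if it has one.

The resulting paths never share a wire. Two photons that met at one of the first j switches would have emission times differing by an element of Δ. At any later switch, the remainder of a route is fixed by the current time mod M. Two photons that met there would have reserved the same slot.

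#### B. Two slots share few ancestors

**Lemma.** *Two distinct slots have at most d²2^{1−n}M common ancestors.*

*Proof.* Suppose σ = π_r(t) and σ′ = π_{r′}(t), with routes b and b′. Then r ≠ r′, and

$$b'\equiv b+\sum_i\epsilon_i\rho_i \pmod M$$

with ε_i ∈ {0,±1} not all zero. Carry out this addition in base 4, where the carries lie in {0,±1}.

Consider the n digits occupied by a ρ_i with ε_i = 1. After the first of them, the incoming carry is 0 or 1, so each digit changes by 1 or 2 mod 4. The case ε_i = −1 is symmetric. Hence at least n − 1 of the differences v_i = b′_i − b_i with i ≤ q are nonzero.

On the other hand,

$$\sigma'-\sigma-T_{r'}+T_r=\sum_{i\le m}v_i2^{i-1}+2M\sum_{i\le q}v_i3^{i-1}.$$

The first sum has modulus below M, so the left side determines the second sum. By uniqueness of balanced ternary expansions, it determines v_1,…,v_q.

Each nonzero v_i fixes b_i. At most 2^{1−n}M values of b are thus possible for each pair (r,r′). ∎

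#### C. Reduction to a tree

Deleting photons from the reservation process can only increase the vacancy. To see this, let U ⊆ U′ be two sets of reserved slots. The slot that a new photon takes under U either lies in U′ already or is also its choice under U′. The inclusion is therefore preserved.

Fix an integer G and a slot σ₀ well after the start of operation. Divide time into windows I_ℓ of length Q, centered on σ₀ − (G−ℓ)Q. Delete all photons in windows ℓ ≤ 0.

Say that a photon *reaches* band r if it finds its slots in all lower bands reserved. A slot is reserved before time t exactly when some earlier ancestor has reached the corresponding band.

Explore outward from σ₀. List its heralded ancestors, then their other slots, and so on for Gd + 1 generations. Each generation changes the position modulo Q by less than S. We take H = 2(Gd+3), so the exploration never touches a window boundary.

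Whether a photon in I_ℓ reaches band r depends only on two kinds of event: photons in I_ℓ reaching lower bands, and photons in earlier windows reaching some band. The integer (ℓ−1)d + r decreases at each such step. The exploration therefore decides whether σ₀ is filled.

Compare it with a *tree model*, in which every examined bin receives a fresh independent herald and no herald is dropped. The mean number of slots listed in the tree is at most a constant Γ(d,G). It exceeds Z with probability at most Γ/Z.

Until Z slots have been listed, the two models can be coupled to agree unless one of the following occurs.

1. A herald is found in a bin that is also an ancestor of another listed slot. By the Lemma, at most Z²d²2^{1−n}M examinations are of this kind, and each finds a herald with probability 1/M.
2. A listed photon has another herald at a distance in Δ. This has probability at most 3^jZ/M.

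The vacancy probabilities of the two models thus differ by at most

$$\Gamma/Z+Z^2d^22^{1-n}+3^jZ/M. \tag{S1}$$

#### D. Vacancy on the tree

Let a_r^ℓ(u) be the probability that a photon in I_ℓ with residue u mod M reaches band r. It depends on nothing else, by invariance under shifts by M. Let x_r^ℓ be its average over u. Then x_0^ℓ = 1 for ℓ ≥ 1, and we set a_r^ℓ = x_r^ℓ = 0 for ℓ ≤ 0.

The band-r slot of this photon has its band-r′ ancestors in I_{ℓ+r−r′}. Distinct branches of the tree are independent. The slot therefore escapes all higher bands with probability

$$F=\prod_{r'>r}\prod_u\Big(1-\frac{a_{r'}^{\ell+r-r'}(u)}{M}\Big).$$

The photon takes the slot if, in addition, no earlier band-r ancestor has reached it. Order the residues by their emission times for a given slot. The resulting sum telescopes:

$$x_r^\ell-x_{r+1}^\ell=F\sum_u\frac{a_r^\ell(u)}M\prod_{u'\text{ before }u}\Big(1-\frac{a_r^\ell(u')}M\Big)=F\Big[1-\prod_u\Big(1-\frac{a_r^\ell(u)}M\Big)\Big].$$

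Up to errors O(1/M), with constants depending only on d and G, this is the recursion

$$x_{r+1}^\ell=x_r^\ell-\big(1-e^{-x_r^\ell}\big)\exp\Big(-\sum_{r'>r}x_{r'}^{\ell+r-r'}\Big). \tag{S2}$$

To the same accuracy, σ₀ is vacant with probability exp(−Σ_r x_r^{G−r}).

The right side of Eq. (S2) is nondecreasing in every x that appears in it. By induction, its solution is nondecreasing in ℓ. It is bounded by 1, so it converges to limits x_r.

Put f_r = exp(−Σ_{r′=r}^{d−1} x_{r′}). Then f_d = 1, and the limiting vacancy is δ = f_0. Equation (S2) becomes

$$x_{r+1}-x_r=f_r-f_{r+1},$$

so x_r = 1 + δ − f_r. Since f_{r+1} = f_r e^{x_r}, we obtain Eq. (2).

The map in Eq. (2) is strictly increasing in δ, and in f_r for f_r ≤ 1. The solution δ_d is therefore unique.

Now choose G so that the vacancy given by Eq. (S2) is within ε/2 of δ_d. Then choose Z, n and M, in that order, so that Eq. (S1) and the O(1/M) errors total at most ε/2. This proves the vacancy bound, with C = dH(3^q+1).

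#### E. Bounds on δ_d

Write δ = δ_d. We have

$$\ln(1/\delta)=\sum_{r<d}x_r=d(1+\delta)-\sum_{r<d}f_r ,$$

and this is at most d because each x_r ≤ 1.

The terms with f_r ≤ 1/2 grow by a factor of at least e^{1/2} per step. Their sum is therefore below 1.3.

For the other terms, put y_r = 1 − f_r < 1/2. The inequality e^z ≥ 1 + z gives y_{r+1} ≤ y_r² − δ/2. If there are ν ≥ 1 such terms with r < d, then

$$0=y_d\le2^{-2^\nu}-\delta/2 .$$

Hence 2^ν ≤ log₂(2/δ) ≤ 1 + d/ln 2. This proves the first part of Eq. (3), which implies the second part for d ≥ 16.

For smaller d, monotonicity shows that δ_d is at most any trial value whose iterates pass 1 within d steps.

| d | Trial δ | Iterates f₁,…,f_d |
|---|---|---|
| 2 | 0.19 | 0.516, 1.013 |
| 4 | 0.053 | 0.144, 0.358, 0.717, 1.003 |
| 8 | 0.003 | 0.008, 0.022, 0.059, 0.151, 0.354, 0.678, 0.938, 1.001 |

Each trial value is below e^{−d/2}.

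Finally, by Theorem 1(a), a network of depth m + j has vacancy at least (1−1/M)^{dM/2}. This tends to e^{−d/2} > δ_d, so the depth of the chain is minimal. ∎

### III. The balancing network (Theorem 3)

Put

$$m=\lceil\log_2M\rceil,\qquad j=6+\lceil\log_2\ln(32/\delta)\rceil,\qquad \lambda=2^j\ge512,$$

$$R=\max\Big\{2,\Big\lceil\sqrt{34/(\lambda\delta)}\Big\rceil\Big\}.$$

A *frame* is the M bins ending at a slot, and a *block* is λ frames.

#### A. Routing one block

After a buffer of one block, a photon passes through four sections.

1. A tree of depth 3 selects one of eight lines. The choice specifies a delay of 0, 1, R or R² blocks, and the parity of the block in which the photon will arrive.
2. Each line feeds its own chain of j + 1 stages, with delays M, 2M, …, λM.
3. A tree of depth 4 merges the 16 output arms of these chains.
4. A chain with delays 1, 2, …, 2^{m−1} leads to the output. It shares its first switch with the merging tree.

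The depth is 3 + (j+1) + 4 + m, as in Eq. (4). The storage time is below (R²+3)λM. Since R²λ ≤ max{4λ, 77/δ} and λ < 128 ln(32/δ), this gives the stated bound.

**Lemma.** *Any set of at most λ photons that arrive at section 2 during block x can be routed to distinct slots of block x+1. Paths belonging to different blocks do not interfere.*

*Proof.* Send a fractional flow 1/λ from each photon to each slot of block x+1. Section 2 supplies the required shift of between 1 and 2λ−1 frames. Section 4 supplies the delay within the final frame.

A wire in stage i of section 2 lies on 2^{i−1}·2^{j+1−i} = λ routes, so its load is at most 1. Every later wire carries only flow bound for the slot of its own frame, so its load is also at most 1. By the integral flow theorem, these same wires contain disjoint paths for all the photons.

The paths occupy section 2 only during blocks x and x+1, and consecutive blocks use different chains. They occupy sections 3 and 4 only during block x+1. ∎

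It remains to arrange that almost every block receives λ photons.

#### B. A flow of bounded variance

Following Ref. [11], run a three-color Pólya urn for R − 1 steps. This is a walk on ℕ³ that starts at the origin and moves from ξ in direction i with probability (ξ_i+1)/(|ξ|+3).

After ℓ steps, the walk is at each point with |ξ| = ℓ with probability 2/[(ℓ+1)(ℓ+2)]. Its endpoint is thus uniform on V = R(R+1)/2 points.

Let h_i(ξ) be the probability that the walk leaves ξ in direction i. Define the polynomials

$$h_i=\sum_\xi h_i(\xi)z^\xi,\qquad h_0=1-h_1-h_2-h_3,\qquad g=\frac1V\sum_{|\xi|=R-1}z^\xi .$$

Conservation of probability gives

$$\sum_{i=1}^3(1-z_i)h_i=1-g. \tag{S3}$$

All coefficients of h_0,…,h_3 have modulus at most 1/3. The constant term of h_0 vanishes, and its squared coefficients sum to at most

$$\sum_{\ell\ge1}\frac{2}{(\ell+1)(\ell+2)}=1 .$$

The squared coefficients of h_1, h_2 and h_3 together sum to at most 1/3 + 1. By symmetry, each of these three sums is also below 1.

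From now on, z_i denotes the operator that delays a sequence by R^{i−1} blocks. Distinct monomials with ξ₁, ξ₂ < R give distinct delays.

#### C. An integer schedule

Let c(x) be the number of heralds in block x ≥ 0, and put u = c − λ. The u(x) are independent, with mean zero and variance at most λ. For x < 0, set c = λ formally.

For i = 1, 2, let φ_i be the fractional part of Σ_{a≥0} z₃^a h_i u. Define B(x) = 0 for x < 0, and otherwise

$$B(x)=B(x-R^2)+(gu)(x)-\kappa(x). \tag{S4}$$

Here κ(x) is the integer of least modulus that makes |B(x)| ≤ w, where w = λ/16. Now set

$$\begin{aligned}Y_i&=\lambda/4+h_iu-(1-z_3)\phi_i\qquad(i=1,2),\\ Y_3&=\lambda/4+h_3u+(1-z_1)\phi_1+(1-z_2)\phi_2+B,\\ Y_0&=c-Y_1-Y_2-Y_3 .\end{aligned}$$

These quantities depend only on the present and earlier blocks. The schedule sends Y₀(x), Y₁(x), Y₂(x) and Y₃(x) photons of block x into the delays 0, 1, R and R², respectively.

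The scheduled number of arrivals follows from Eqs. (S3) and (S4), because the φ terms cancel:

$$Y_0+\sum_{i=1}^3z_iY_i=c-\sum_{i=1}^3(1-z_i)Y_i=\lambda+\kappa. \tag{S5}$$

The numbers Y₁ and Y₂ are integers by construction. Equation (S5) then shows that (1−z₃)Y₃ is an integer. Since Y₃ = λ/4 for x < 0, both Y₃ and Y₀ are integers as well.

Call a block *bad* if some Y_i is negative, and discard its photons. Every other block follows the schedule. If more than λ photons arrive in a block, only λ of them are routed.

#### D. Vacancy

Each Y_i, including Y₀, differs from λ/4 + h_i u by at most w + 4. It can be negative only if

$$h_iu\le-t,\qquad t=3\lambda/16-4\ge0.179\,\lambda .$$

The variable h_i u is a sum of independent centered terms, one for each bin. Each term is bounded by 1/3, and the total variance is at most λ. Bernstein's inequality gives

$$\Pr(Y_i<0)\le\exp\Big(-\frac{t^2}{2\lambda+2t/9}\Big)\le e^{-\lambda/64}.$$

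Four blocks feed each arrival block. The probability that any of them is bad is at most 16e^{−λ/64} ≤ δ/2. Otherwise, by Eq. (S5) and the Lemma, at most |κ| of the λ slots are vacant.

We bound κ by the usual quadratic drift argument for queues. The variables (gu)(x − aR²), for a = 0, 1, …, involve disjoint sets of blocks, because they correspond to different layers |ξ| = R − 1 + a. Hence (gu)(x) is independent of B(x−R²). It has mean zero and variance at most λ/V.

Whenever κ ≠ 0, the new value of B has the sign of κ and satisfies |B| > w − 1. Squaring Eq. (S4) in the form B(x) + κ(x) = B(x−R²) + (gu)(x) therefore gives

$$\mathbb EB(x)^2+2(w-1)\,\mathbb E|\kappa(x)|\ \le\ \mathbb EB(x-R^2)^2+\lambda/V .$$

Sum this over x. The long-run average of 𝔼|κ|/λ is at most

$$\frac1{2V(w-1)}\le\frac{17}{\lambda R^2}\le\frac\delta2 .$$

The first R² arrival blocks form a finite transient. The long-run vacancy is thus at most δ/2 + δ/2 = δ. ∎
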